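# A short construction of GCM spheres in perturbations of Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Klainerman–Szeftel theorem on the existence and uniqueness of generally covariant modulated (GCM) spheres, with the same weights and the same number of derivatives. The GCM conditions become three scalar equations on the round sphere. These are a small Lipschitz perturbation of a triangular system that is inverted by spherical harmonics. One contraction produces the sphere, and a div–curl estimate on it gives the higher derivatives.

## 1. Introduction

GCM spheres are spheres in the far region of a perturbed Kerr spacetime on which the two null expansions and the mass aspect take their Schwarzschild values, up to $\ell\le1$ modes.

**Previous results.** Klainerman and Szeftel introduced these spheres under polarized symmetry [KS0] and constructed them without symmetry in [KS1, Theorem 6.1]. That theorem underlies the intrinsic GCM spheres of [KS2], Shen's GCM hypersurfaces [Sh], and the proofs of Kerr stability in [KS3, Sz]. To my knowledge the proof in [KS1] is the only one. The charged version of Fang, Giorgi and Wan [FGW] uses the same scheme.

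That proof treats the sphere and the five components of the change of frame as independent unknowns. The resulting system has compatibility conditions, so it is replaced by a relaxed one. The relaxed system is solved by an iteration that inverts a Hodge system on a new sphere at every step. Convergence requires comparing these systems, and a further argument shows that the limit frame is tangent to the limit sphere.

**What is new.** We give a different proof of the same theorem.

1. The unknowns are three scalars: two graph functions and the scale of the null pair. The frame is tangent by construction, so there is no relaxed system and no identification of frames.
2. There is one fixed linear operator, essentially
$$(U,V,W)\mapsto\big((\Delta+2)U+2W,\ (\Delta+2)V+2W,\ \Delta W\big)$$
on the round sphere, and one contraction in a fixed low norm.
3. Higher derivatives are estimated afterwards, on the solution alone. Only the first-order terms of the change of frame are ever computed.

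The proof also gives uniqueness in a ball of radius independent of the small parameters. It shows that the main smallness hypothesis is needed only on the initial sphere, except for the top-order estimates.

No lemma of [KS1] is used. The outside tools are the Gauss equation, Sobolev inequalities, interior Schauder regularity and the contraction principle.

The parametrization of frames comes from [KS1]. Our linear operator is the flat limit of their linearized system, written for potentials; compare the pure gauge solutions of [DHR]. Solving for a graph modulo low harmonics is classical for constant mean curvature spheres [Ye]. Sphere perturbations are combined with the implicit function theorem in [ACR].

## 2. The theorem

### The background

Fix $m_0>0$ and an integer $N\ge3$, called $s_{max}$ in [KS1]. Let $\mathcal R=[-d,d]^2\times\mathbb S^2$, $d\le 1$, carry a smooth vacuum metric in outgoing geodesic form:
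$$\mathbf g=-2\varsigma\,du\,ds+\varsigma^2\underline\Omega\,du^2+g_{ij}(dy^i-\varsigma\underline B^idu)(dy^j-\varsigma\underline B^jdu),\qquad\partial_s\varsigma=0.$$
Here $y$ ranges over the two stereographic charts $|y|^2<2$. The unit round metric is $\gamma$. The null pair of the leaves $\{u,s\text{ constant}\}$ is
$$e_4=\partial_s,\qquad e_3=2\varsigma^{-1}\partial_u+\underline\Omega\,\partial_s+2\underline B^i\partial_i.\tag{1}$$
Let $e_a$ and $E_a$ ($a=1,2$) be the Gram–Schmidt frames of $\partial_{y^1},\partial_{y^2}$ for $g$ and $\gamma$. Tensors tangent to the leaves are called *horizontal*, and $\nabla,\nabla_3,\nabla_4$ are the horizontal projections of the Levi-Civita connection $\mathbf D$.

With $\Gamma_{\sigma\alpha\beta}=\mathbf g(\mathbf D_{e_\sigma}e_\alpha,e_\beta)$, the Ricci coefficients are
$$\chi_{ab}=\Gamma_{a4b},\quad\underline\chi_{ab}=\Gamma_{a3b},\quad2\zeta_a=\Gamma_{a43},\quad2\eta_a=\Gamma_{34a},\quad2\underline\xi_a=\Gamma_{33a},\quad4\underline\omega=\Gamma_{334}.$$
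Since $e_4$ is geodesic and $[e_4,e_a]$ is horizontal, $\Gamma_{44\beta}=0$ and $\Gamma_{43a}=-2\zeta_a$. The curvature components are
$$\alpha_{ab}=\mathbf R_{a4b4},\quad2\beta_a=\mathbf R_{a434},\quad4\rho=\mathbf R_{3434},\quad4\,{}^*\!\rho={}^*\mathbf R_{3434},\quad2\underline\beta_a=\mathbf R_{a334},\quad\underline\alpha_{ab}=\mathbf R_{a3b3}.$$

On any spacelike sphere with a null pair, let $\kappa,\underline\kappa$ be the traces of $\chi,\underline\chi$, and let $\hat\chi,\hat{\underline\chi}$ be their trace-free parts. The area radius $r$, Hawking mass $m$, mass aspect $\mu$ and Gauss curvature $K$ satisfy
$$\frac{2m}r=1+\frac1{16\pi}\int\kappa\underline\kappa,\qquad\mu=-\operatorname{div}\zeta-\rho+\tfrac12\hat\chi\cdot\hat{\underline\chi},\qquad K=-\rho-\tfrac14\kappa\underline\kappa+\tfrac12\hat\chi\cdot\hat{\underline\chi}.\tag{2}$$
Put $\Upsilon=1-2m/r$ and $\|\psi\|_{\mathfrak h_k}=\sum_{j\le k}\|(r\nabla)^j\psi\|_{L^2}$. Let $\Sigma_0$ be the leaf $u=s=0$, and let $R,\mathring m,\mathring\Upsilon$ be its values of $r,m,\Upsilon$.

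Define
$$\Gamma_g=\Big\{\kappa-\tfrac2r,\ \hat\chi,\ \zeta,\ \underline\kappa+\tfrac{2\Upsilon}r,\ r(\mu-\tfrac{2m}{r^3}),\ r(\rho+\tfrac{2m}{r^3}),\ r\,{}^*\!\rho,\ r\beta,\ r\alpha,\ r(K-\tfrac1{r^2}),\ \tfrac{e_4r-1}r,\ \tfrac{e_4m}r\Big\},$$
$$\Gamma_b=\Big\{\hat{\underline\chi},\ r\underline\beta,\ \underline\alpha,\ \eta,\ \underline\xi,\ \underline\omega-\tfrac m{r^2},\ \tfrac{\underline\Omega+\Upsilon}r,\ \tfrac{\varsigma-1}r,\ \tfrac{e_3r+\Upsilon}r,\ \tfrac{e_3m}r\Big\}.$$
Let $\mathfrak d$ range over $\nabla_3,\nabla_4,r\nabla$. (The stronger weight $r\nabla_4$ of [KS1] is not needed.) The $C^k$ norm of a horizontal tensor is that of its components in the frames $e_a$, as functions of $(u,s,y)$.

For $0<\delta\le\epsilon$ we assume the following.

* **A1.** $|\mathfrak d^{\le N}\Gamma_g|\lesssim\epsilon r^{-2}$ and $|\mathfrak d^{\le N}\Gamma_b|\lesssim\epsilon r^{-1}$.
* **A2.** $|m/m_0-1|\le\epsilon$.
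* **A3.** $|\mathfrak d^{\le N}\underline B^i|\lesssim\epsilon r^{-2}$ and $|\mathfrak d^{\le N}(r^{-2}g_{ij}-\gamma_{ij})|\lesssim\epsilon r^{-1}$.
* **A4.** $J^1,J^2,J^3$ are smooth functions with $J^p,\partial_uJ^p,\partial_sJ^p$ bounded in $C^N$. On $\Sigma_0$,
$$|(R^2\Delta+2)J^p|+\Big|\frac1{|\Sigma_0|}\int J^pJ^q-\frac{\delta_{pq}}3\Big|+\Big|\frac1{|\Sigma_0|}\int J^p\Big|\lesssim\epsilon.$$

Put $\mathbf J=(1,J^1,J^2,J^3)$. Fix $\underline C,M\in\mathbb R^4$ with $R^2|\underline C|+R^3|M|\lesssim\epsilon$, and write
$$\kappa=\frac2r+\dot\kappa,\qquad\underline\kappa=-\frac{2\Upsilon}r+\underline C\cdot\mathbf J+\dot{\underline\kappa},\qquad\mu=\frac{2m}{r^3}+M\cdot\mathbf J+\dot\mu.\tag{3}$$
We say that **(H)** holds on a sphere $\Sigma\subset\mathcal R$ if
$$\|(\dot\kappa,\dot{\underline\kappa},R\dot\mu)\|_{\mathfrak h_N(\Sigma)}\lesssim\delta/R.$$
The implicit constants in the hypotheses are fixed. All other constants depend only on them, on $N$ and on $m_0$.

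### Deformations

A *deformation* is a triple $(U,S,\lambda)$ of functions on $\mathbb S^2$ with $|U|,|S|\le d$ and $\lambda>0$, where $U$ and $S$ vanish at the south pole. Its sphere is $\Sigma=\{(U(y),S(y),y)\}$. We identify functions on $\Sigma$ with functions of $y$. The basis of low modes on $\Sigma$ is $\mathbf J_0(y)=\mathbf J(0,0,y)$.

For a pair $F=(f,\underline f)$ of horizontal 1-forms along $\Sigma$, two successive null rotations give the null frame
$$e_4'=e_4+f_be_b+\tfrac14|f|^2e_3,\qquad e_a'=e_a+\tfrac12f_ae_3+\tfrac12\underline f_ae_4',\qquad e_3'=e_3+\underline f_ae_a'-\tfrac14|\underline f|^2e_4'.\tag{4}$$
For the graphs considered below, exactly one small $F$ makes the $e'_a$ tangent to $\Sigma$ (see §4.1). The frame of the deformation is then $(\lambda^{-1}e_3',\lambda e_4',e_a')$.

A superscript $\Sigma$ refers to this frame, and a prime to the frame (4). Unmarked quantities are those of the background, restricted to $\Sigma$. The isometry $e_a\mapsto e_a'$ turns $F$ and all horizontal tensors into tensors on $\Sigma$. The lists $\Gamma_g^\Sigma,\Gamma_b^\Sigma$ consist of the entries that a sphere and its null pair determine: the first ten of $\Gamma_g$ and the first three of $\Gamma_b$.

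**Theorem.** *There is a constant $C_*$ with the following property. Suppose that $\vartheta:=\epsilon+R^{-1}$ is sufficiently small, that $d\ge C_*\delta$, that A1–A4 hold, and that (H) holds on $\Sigma_0$. Let $\Lambda,\underline\Lambda\in\mathbb R^3$ with $|\Lambda|+|\underline\Lambda|\lesssim\delta$. Then there is exactly one deformation with*
$$\|(U,S)\|_{H^3(\mathbb S^2)}+\|R\log\lambda\|_{H^2(\mathbb S^2)}\le1\tag{5}$$
*such that, for some $\underline C^\Sigma,M^\Sigma\in\mathbb R^4$,*
$$\begin{gathered}\kappa^\Sigma=\frac2{r^\Sigma},\qquad\underline\kappa^\Sigma=-\frac{2\Upsilon^\Sigma}{r^\Sigma}+\underline C^\Sigma\cdot\mathbf J_0,\qquad\mu^\Sigma=\frac{2m^\Sigma}{(r^\Sigma)^3}+M^\Sigma\cdot\mathbf J_0,\\ \int_\Sigma J_0^p\operatorname{div}^\Sigma f=\Lambda^p,\qquad\int_\Sigma J_0^p\operatorname{div}^\Sigma\underline f=\underline\Lambda^p.\end{gathered}\tag{6}$$
*It is smooth, it is Lipschitz in $(\Lambda,\underline\Lambda)$ for the norm (5), and*
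$$|r^\Sigma-R|+|m^\Sigma-\mathring m|+R^2|\underline C^\Sigma-\underline C|+R^3|M^\Sigma-M|\lesssim\delta,\tag{7}$$
$$\|(U,S)\|_{\mathfrak h_{N+1}(\Sigma_0)}\lesssim R\delta,\qquad\|(f,\underline f,\lambda-1)\|_{\mathfrak h_N(\Sigma)}\lesssim\delta.\tag{8}$$
*If (H) also holds on $\Sigma$, then*
$$\|(f,\underline f,\lambda-1)\|_{\mathfrak h_{N+1}(\Sigma)}\lesssim\delta,\qquad\|\Gamma_g^\Sigma\|_{\mathfrak h_N(\Sigma)}\lesssim\epsilon/R,\qquad\|\Gamma_b^\Sigma\|_{\mathfrak h_N(\Sigma)}\lesssim\epsilon.\tag{9}$$

In [KS1], (H) is assumed on the deformed spheres and used on every iterate, starting with $\Sigma_0$. So (6)–(9) contain all the conclusions of [KS1, Theorem 6.1]. Our statement makes three conventions of that paper explicit.

* The normalization at the south pole is imposed in their proof. Without it uniqueness fails, already in Schwarzschild.
* The bounds in A4 quantify their "smooth family" $J^p$. Their equations contain $\mathbf J_0$ and $\underline C\cdot(\mathbf J-\mathbf J_0)$, which must be bounded in $\mathfrak h_N$.
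* They take $d=\epsilon$ and tacitly assume that $O(\delta)$ deformations stay in $\mathcal R$. This is our condition $d\ge C_*\delta$. Some such condition is necessary, since §4 shows $|\Lambda|\lesssim\sup|U|+\vartheta\delta$.

## 3. Two preliminary lemmas

For a background quantity, $\psi=O(t)$ will mean $\|\psi\|_{C^N}\lesssim t$. Write $\Gamma_*=(\zeta,\eta,\underline\xi,\underline\omega)$ and $\Gamma=(\chi,\underline\chi,\Gamma_*)$.

**Lemma 1.** *The operators $\nabla_3,\nabla_4,R\nabla$ are bounded from $C^j$ to $C^{j-1}$ for $1\le j\le N$. The bounds A1 and A3 hold in $C^N$, with $R$ in place of $r$ on the right. Moreover $\partial_ur,\ \partial_sr-1,\ \partial_um,\ \partial_sm=O(\epsilon)$.*

*Proof.* By (1), $\partial_sr=e_4r$ and $\partial_ur=\frac\varsigma2(e_3r-\underline\Omega e_4r)$, and likewise for $m$. By A1 and continuity from $\Sigma_0$, we get $|r-R|\lesssim1$. By A1 and $\nabla r=\nabla m=0$, the $\mathfrak d$-derivatives of $r$ and $m$ of orders $1,\dots,N$ are bounded. Hence $w=(\varsigma,\underline\Omega,\underline B^i,r^{-2}g_{ij}-\gamma_{ij})$ satisfies $|\mathfrak d^{\le N}w|\lesssim1$.

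The matrix expressing $(e_3,e_4,re_a)$ in the coordinate basis is a smooth function of $(y,w)$, and so is its inverse. By Koszul's formula, $\Gamma_{3ab},\Gamma_{4ab},r\Gamma_{cab}$ are smooth functions of $(y,w,\partial w)$. So if $w$ is bounded in $C^k$, then $\|\psi\|_{C^j}\simeq\sup|\mathfrak d^{\le j}\psi|$ for $j\le k$.

If $k<N$, taking $\psi=\mathfrak dw$ bounds $w$ in $C^{k+1}$. By induction the equivalence holds for all $j\le N$, and the claims follow. ∎

In particular $r=R+s+O(\epsilon)$ and $m=\mathring m+O(\epsilon)$. With $I$ the identity matrix and $\underline B_a$ the frame components of $\underline B^i\partial_i$, we obtain
$$\begin{gathered}\varsigma=1+O(\vartheta),\quad\underline\Omega=-1+O(\vartheta),\quad Re_a=(1-s/R)E_a+O(\vartheta/R)\,\partial_y,\\ R^2\chi=(R-s)I+O(\vartheta),\quad R^2\underline\kappa=-2(R-s)+4\mathring m+O(\vartheta),\quad R^3\rho=-2\mathring m+O(\vartheta),\\ R\,(\underline B_a,\Gamma_*,\hat{\underline\chi},\underline\alpha)=O(\vartheta),\qquad R^2(\zeta,\alpha,\beta,\rho,{}^*\!\rho,\underline\beta)=O(\vartheta).\end{gathered}\tag{10}$$

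Let $[F]^j$ denote a universal power series in $F$, convergent near $0$, with no terms of degree less than $j$. Its terms are built from $F$, the metric and the area form by tensor products and contractions. We write $[F]=[F]^1$ and leave contractions unspecified.

**Lemma 2.** *Suppose $F$ is small and the $e_a'$ are tangent to $\Sigma$. Then*
$$\chi'=\chi+\nabla^\Sigma f+\mathcal E,\qquad\underline\chi'=\underline\chi+\nabla^\Sigma\underline f+\mathcal E,\qquad\zeta'=\zeta+\tfrac12(\chi\cdot\underline f-\underline\chi\cdot f)+\mathcal E,\tag{11}$$
*where each $\mathcal E$ has the form $[F]\nabla^\Sigma F+[F]\Gamma_*+[F]^2\Gamma$. For a horizontal tensor $\psi$ on $\mathcal R$,*
$$\nabla^\Sigma\psi=\nabla\psi+[F]\,(\nabla_3\psi,\nabla_4\psi,\nabla\psi,\Gamma\psi)+[F]\,(\nabla^\Sigma F)\,\psi.\tag{12}$$
*With $\mathcal W=(\alpha,\beta,\rho,{}^*\!\rho)$,*
$$\mathcal W'=\mathcal W+[F](\mathcal W,\underline\beta)+[F]^2\underline\alpha,\qquad(\underline\beta',\underline\alpha')=(\underline\beta,\underline\alpha)+[F](\mathcal W,\underline\beta,\underline\alpha).\tag{13}$$

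*Proof.* The statements are tensorial. So we may rotate $e_1,e_2$ to make $\Gamma_{\sigma bc}=0$ at a given point. Write (4) as $e_\mu'=\Theta_\mu^\alpha(F)e_\alpha$. By the Leibniz rule,
$$\Gamma'_{a\mu\nu}=e_a'(\Theta_\mu^\alpha)\,\Theta_\nu^\beta\,\mathbf g_{\alpha\beta}+\Theta_a^\sigma\Theta_\mu^\alpha\Theta_\nu^\beta\,\Gamma_{\sigma\alpha\beta}.$$
To first order in $F$ we have $e_4'=e_4+f_be_b$, $e_3'=e_3+\underline f_be_b$ and $e_a'=e_a+\frac12f_ae_3+\frac12\underline f_ae_4$. Thus, modulo $[F]e'(F)+[F]^2\Gamma$,
$$\begin{aligned}\Gamma'_{a4b}&=\chi_{ab}+e_a'(f_b)+f_a\eta_b+\zeta_af_b,\\ \Gamma'_{a3b}&=\underline\chi_{ab}+e_a'(\underline f_b)+f_a\underline\xi_b-\underline f_a\zeta_b-\zeta_a\underline f_b,\\ \Gamma'_{a43}&=2\zeta_a+\chi_{ab}\underline f_b-\underline\chi_{ab}f_b-2\underline\omega f_a,\\ \Gamma'_{abc}&=[F]\Gamma.\end{aligned}$$
The $\Gamma'_{abc}$ are the connection coefficients of $\Sigma$. Hence $\nabla^\Sigma F=e'(F)+[F]^2(e'(F),\Gamma)$, and a Neumann series gives $e'(F)=\nabla^\Sigma F+[F]^2(\nabla^\Sigma F,\Gamma)$. This proves (11). It also proves (12), because at our point $e_a'$ acts on the components of $\psi$ as $\Theta_a^\sigma\nabla_\sigma$.

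For (13), define the signature of a frame component of $\mathbf R$ as its number of 4's minus its number of 3's. In vacuum, the components of signature $2,1,0,-1,-2$ are linear in $\alpha,\ \beta,\ (\rho,{}^*\!\rho),\ \underline\beta,\ \underline\alpha$ respectively. The linear part of $\Theta$ changes the signature by $\pm1$. So $\underline\alpha$ enters $\mathcal W'$ only with at least two factors of $F$. ∎

The computation holds wherever $F$ is differentiable, hence almost everywhere if $F\in H^2$. The dependence on $\lambda$ follows directly from the definitions:
$$\chi^\Sigma=\lambda\chi',\qquad\underline\chi^\Sigma=\lambda^{-1}\underline\chi',\qquad\zeta^\Sigma=\zeta'-\nabla^\Sigma\log\lambda,\qquad\mu^\Sigma=\mu'+\Delta^\Sigma\log\lambda.\tag{14}$$
A curvature component of signature $n$ is multiplied by $\lambda^n$.

## 4. Existence and uniqueness

Put
$$A=R\log\lambda,\qquad V=U+2S,\qquad W=A-\tfrac12(U+V).$$
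Let $\mathcal B$ be the closed convex set of triples $(U,S,A)$ coming from deformations that satisfy (5).

A quantity depending on a point of $\mathcal B$ is $\mathcal O_k(t)$ if, as a map from $\mathcal B$ to $H^k$ of each chart, **both its size and its Lipschitz constant** are $\lesssim t$. For numbers we write $\mathcal O(t)$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
$$\mathcal O_2(t)\,\mathcal O_k(t')=\mathcal O_k(tt')\quad(k\le2),\qquad\mathcal O_1(t)\,\mathcal O_1(t')=\mathcal O_0(tt').$$

There is also a composition rule. Let $G(w,y)$ have $C^3$ norm at most $t$ for $w$ in a convex set, and let $w=\mathcal O_2(1)$ take values there. Then $G(w,y)=\mathcal O_2(t)$. Indeed, the chain rule gives $\|G(w,\cdot)\|_{H^2}\lesssim\|G\|_{C^2}$. The same bound applies to the integral in
$$G(w_1,\cdot)-G(w_0,\cdot)=(w_1-w_0)\int_0^1\partial_wG\big(w_0+\sigma(w_1-w_0),\cdot\big)\,d\sigma.$$
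Since $N\ge3$, every $O(t)$ in (10) restricts to an $\mathcal O_2(t)$ on $\Sigma$.

### 4.1 The frame of a graph

Set $\tilde f=f+\frac14|f|^2\underline f$ and $T_{ab}=\frac12\underline f_af_b+\tilde f_a\underline B_b$. By (1) and (4),
$$e_a'=(I+T)_{ab}\,e_b+\varsigma^{-1}\tilde f_a\,\partial_u+\tfrac12(\underline f_a+\underline\Omega\tilde f_a)\,\partial_s.\tag{15}$$
These vectors are tangent to $\Sigma$ exactly when they annihilate $u-U(y)$ and $s-S(y)$. This means
$$\big((I+T)^{-1}\tilde f,\ (I+T)^{-1}\underline f\big)=P:=\big(\varsigma\nabla U,\ 2\nabla S-\varsigma\underline\Omega\nabla U\big).$$
The left side is $F$ plus terms at least quadratic in $F$, and it is smooth in $(F,\underline B_a)$. The right side is $\mathcal O_2(1/R)$. By the implicit function theorem in $\mathbb R^4$, there is a unique small solution, of the form $F=P+G(P,\underline B_a)(P,P)$ with $G$ smooth. Thus (10) gives
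$$Rf_a=E_aU+\mathcal O_2(\vartheta),\qquad R\underline f_a=E_aV+\mathcal O_2(\vartheta).\tag{16}$$
In particular $[F]^j=\mathcal O_2(R^{-j})$ and $T=\mathcal O_2(R^{-2})$.

By (15), in the coordinates $y$ on $\Sigma$ we have $Re_a'=(1-S/R)E_a+\mathcal O_2(\vartheta/R)\partial_y$. An orthonormal frame determines the area form and, through its commutators, the connection. Hence, on frame components,
$$R\nabla^\Sigma=\nabla_\gamma+\mathcal O_2(1/R)\,\partial_y+\mathcal O_1(1/R),\qquad da_\Sigma=R^2\big(1+2S/R+\mathcal O_2(\vartheta/R)\big)da_\gamma.\tag{17}$$
Writing $\langle S\rangle$ for the mean of $S$ on the round sphere, we get
$$r^\Sigma=R+\langle S\rangle+\mathcal O(\vartheta).\tag{18}$$

### 4.2 The equations

By (10), (16) and (17), $R^2\mathcal E=\mathcal O_1(\vartheta)$. So Lemma 2 gives
$$\begin{aligned}R^2\chi'&=(R-S)I+\nabla_\gamma^2U+\mathcal O_1(\vartheta),&R\hat{\underline\chi}'&=\mathcal O_1(\vartheta),\\ R^2\underline\kappa'&=-2(R-S)+4\mathring m+\Delta_\gamma V+\mathcal O_1(\vartheta),&R^3\rho'&=-2\mathring m+\mathcal O_2(\vartheta),\\ R^2\zeta'&=\tfrac12\nabla_\gamma(U+V)+\mathcal O_1(\vartheta).\end{aligned}$$
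In particular $R^3\hat\chi'\cdot\hat{\underline\chi}'=\mathcal O_1(1)\,\mathcal O_1(\vartheta)$, and therefore
$$R^3\mu'=2\mathring m-\tfrac12\Delta_\gamma(U+V)+\mathcal O_0(\vartheta).$$
Now apply (14) with $\lambda^{\pm1}=1\pm A/R+\mathcal O_2(R^{-2})$. Since $A-S=W+U$ and $A+S=W+V$,
$$\begin{aligned}R^2\kappa^\Sigma&=2R+(\Delta_\gamma+2)U+2W+\mathcal O_1(\vartheta),\\ R^2\underline\kappa^\Sigma&=-2R+4\mathring m+(\Delta_\gamma+2)V+2W+\mathcal O_1(\vartheta),\\ R^3\mu^\Sigma&=2\mathring m+\Delta_\gamma W+\mathcal O_0(\vartheta).\end{aligned}\tag{19}$$

Let $\mathcal X$ be the space of $z=(U,S,A,\underline c,c)\in H^3\times H^3\times H^2\times\mathbb R^4\times\mathbb R^4$ with $U=S=0$ at the south pole. Let $\mathcal Y=H^1\times H^1\times L^2\times\mathbb R^3\times\mathbb R^3$. Define $\Phi:\mathcal B\times\mathbb R^8\to\mathcal Y$ by
$$\Phi(z)=\begin{pmatrix}R^2(\kappa^\Sigma-2/r^\Sigma)\\ R^2(\underline\kappa^\Sigma+2\mathring\Upsilon/R-\underline C\cdot\mathbf J_0)-\underline c\cdot\mathbf J_0\\ R^3(\mu^\Sigma-2\mathring m/R^3-M\cdot\mathbf J_0)-c\cdot\mathbf J_0\\ \int_\Sigma J_0^p\operatorname{div}^\Sigma f\\ \int_\Sigma J_0^p\operatorname{div}^\Sigma\underline f\end{pmatrix}.$$
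The first entry of $\mathbf J_0$ is $1$, so constants can be absorbed into $\underline c$ and $c$. Hence (6) is equivalent to $\Phi(z)=b:=(0,0,0,\Lambda,\underline\Lambda)$ for some $\underline c,c$.

By (3), $\Phi(0)=(R^2\dot\kappa,R^2\dot{\underline\kappa},R^3\dot\mu,0,0)|_{\Sigma_0}$. So (H) on $\Sigma_0$ gives $\|\Phi(0)\|_{\mathcal Y}\lesssim\delta$.

Let $x^p$ be the projection of $J_0^p$ onto the $\ell=1$ spherical harmonics, and put $\mathbf x=(1,x^1,x^2,x^3)$. By A3 and A4, $\|(\Delta_\gamma+2)J_0^p\|_{L^2}\lesssim\epsilon$. Hence $\|\mathbf J_0-\mathbf x\|_{H^2}\lesssim\epsilon$, and the Gram matrix of the $x^p$ is close to $\frac{4\pi}3$ times the identity. Define
$$Lz=\begin{pmatrix}(\Delta_\gamma+2)U+2W+2\langle S\rangle\\ (\Delta_\gamma+2)V+2W-\underline c\cdot\mathbf x\\ \Delta_\gamma W-c\cdot\mathbf x\\ -2\int_{\mathbb S^2}x^pU\\ -2\int_{\mathbb S^2}x^pV\end{pmatrix}.$$
Then (16)–(19) show that
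$$\Phi-L\ \text{ has Lipschitz constant }\lesssim\vartheta\ \text{ on }\mathcal B\times\mathbb R^8.\tag{20}$$

### 4.3 Solving the equations

The operator $L:\mathcal X\to\mathcal Y$ is invertible, with $\|L^{-1}\|\lesssim1$. To see this, expand in spherical harmonics and solve in the following order.

* For $\ell\ge2$, row 3 determines $W$ in $H^2$. Rows 1 and 2 then determine $U$ and $V$ in $H^3$.
* For $\ell=1$, rows 4 and 5 determine $U$ and $V$, and row 1 determines $W$.
* For $\ell=0$, the condition at the south pole determines $U$ and $V$, and row 1 determines $W$.
* The $\ell\le1$ parts of rows 2 and 3 determine $\underline c$ and $c$.

By (20), for small $\vartheta$ the map $z\mapsto z+L^{-1}(b-\Phi(z))$ is $\frac12$-Lipschitz on $\mathcal B\times\mathbb R^8$. So it has at most one fixed point there.

The ball about $0$ of radius $2\|L^{-1}(b-\Phi(0))\|\lesssim\delta$ lies in $\mathcal B\times\mathbb R^8$ if $C_*$ is large, and the map preserves this ball. Hence there is exactly one solution, and $\|z\|_{\mathcal X}\lesssim\delta$. By (20) it is Lipschitz in $b$.

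By (17) and (19), $\kappa^\Sigma\underline\kappa^\Sigma\,da_\Sigma=(-4+\mathcal O_0(1/R))\,da_\gamma$. So (2) gives $m^\Sigma=\mathcal O(1)$. Thus $m^\Sigma$ and $r^\Sigma$ have bounded Lipschitz constants, and comparison with $z=0$ gives $|r^\Sigma-R|+|m^\Sigma-\mathring m|\lesssim\delta$. Finally,
$$\underline C^\Sigma-\underline C=\frac{\underline c}{R^2}+\Big(\frac{2\Upsilon^\Sigma}{r^\Sigma}-\frac{2\mathring\Upsilon}R,0,0,0\Big),\qquad M^\Sigma-M=\frac c{R^3}+\Big(\frac{2\mathring m}{R^3}-\frac{2m^\Sigma}{(r^\Sigma)^3},0,0,0\Big).$$
This proves (7).

### 4.4 Smoothness

We use interior Schauder regularity [GT, Theorem 9.19 and §8.11] in the following form. Let $a^{ij}$ be elliptic, and let $a^{ij},h,h^i\in C^{k,1/2}$ with $k\ge0$. Then an $H^2$ solution of $a^{ij}\partial_i\partial_jv=h$ is $C^{k+2,1/2}$, and an $H^1$ solution of $\partial_i(a^{ij}\partial_jv)=\partial_ih^i+h$ is $C^{k+1,1/2}$.

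Let $X=(U,S)$, let $\Psi(y)=(X(y),y)$, and let $q_{ij}$ be the induced metric. It is a smooth function of $(y,X,\partial X)$. The normal part of $q^{ij}\mathbf D_{\partial_i\Psi}\partial_j\Psi$ is
$$\tfrac12\big(\lambda^{-1}\kappa^\Sigma e_3'+\lambda\underline\kappa^\Sigma e_4'\big),$$
and $\kappa^\Sigma,\underline\kappa^\Sigma$ are smooth in $y$ by (6). Applying the conormals $du-dU$ and $ds-dS$ gives
$$q^{ij}\partial_i\partial_jX=G(y,X,\partial X,\lambda)$$
with $G$ smooth. Also, by (2) and (14),
$$\Delta^\Sigma\log\lambda=\operatorname{div}^\Sigma\zeta'+\mu^\Sigma+\rho'-\tfrac12\hat\chi'\cdot\hat{\underline\chi}'.$$
Here $\mu^\Sigma$ is smooth by (6), and the primed quantities are smooth functions of $(y,X,\partial X,\partial^2X)$.

Suppose $(\partial X,\lambda)\in C^{k,1/2}$, which holds for $k=0$ by Sobolev embedding. The first equation gives $X\in C^{k+2,1/2}$, and then the second gives $\lambda\in C^{k+1,1/2}$. By induction the solution is smooth.

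## 5. Higher derivatives

From now on $\Sigma$ is the sphere just constructed. We work covariantly, because (9) concerns $N+1$ derivatives while the metric coefficients are controlled only in $C^N$. Put
$$D=R\nabla^\Sigma,\qquad\|\tau\|_k=R^{-1}\sum_{j\le k}\|D^j\tau\|_{L^2(\Sigma)}\simeq R^{-1}\|\tau\|_{\mathfrak h_k(\Sigma)}.$$
Integrals and $L^p$ norms below use the measure $R^{-2}da_\Sigma$.

The metric $R^{-2}q$ is uniformly equivalent to $\gamma$. The scalar Sobolev inequalities, applied to $|\tau|$ and $|D\tau|$, give $\|\tau\|_{L^4}\lesssim\|\tau\|_1$ and $\|\tau\|_{L^\infty}\lesssim\|\tau\|_2$. Hence
$$\|\tau\,\tau'\|_j\lesssim\|\tau\|_j\,\|\tau'\|_{\max(j,2)}.\tag{21}$$
Summing the power series, $\|[F]^j\|_k\lesssim\|F\|_k^j$ when $k\ge2$ and $\|F\|_k$ is small.

The next lemma is the usual Hodge estimate (compare [CK, Chapter 2]).

**Lemma 3.** *For a 1-form $\xi$ on $\Sigma$ and $j\ge1$,*
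$$\|\xi\|_{j+1}\lesssim R\|(\operatorname{div}^\Sigma\xi,\operatorname{curl}^\Sigma\xi)\|_j+\big(1+\|R^2K^\Sigma\|_{\max(j-1,1)}\big)\|\xi\|_j.$$

*Proof.* Rescale so that $R=1$. Let $\tau=D^j\xi$, and take div and curl in the index of $\xi$. Then
$$|D\tau|^2-|\operatorname{div}\tau|^2-|\operatorname{curl}\tau|^2=D_a\tau_b\cdot D_b\tau_a-D_a\tau_a\cdot D_b\tau_b.$$
After integration by parts the right side is a commutator. So its integral is $\lesssim\int|K^\Sigma||\tau|^2\lesssim\|K^\Sigma\|_1\|\xi\|_j\|\xi\|_{j+1}$.

Next, $\operatorname{div}\tau-D^j\operatorname{div}\xi$ and $\operatorname{curl}\tau-D^j\operatorname{curl}\xi$ are sums of terms $D^iK^\Sigma\,D^{j-1-i}\xi$. Their $L^2$ norms are $\lesssim\|K^\Sigma\|_{\max(j-1,1)}\|\xi\|_j$. Young's inequality finishes the proof. ∎

We prove by induction the statement
$$(I_k)\qquad\|RF\|_k+\|A\|_k\lesssim\delta.$$
By (17), $\|\cdot\|_2$ is equivalent to the $H^2$ norm of the components. Also $RF=\mathcal O_2(1)$ vanishes at $z=0$. So $(I_2)$ follows from $\|z\|_{\mathcal X}\lesssim\delta$.

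**Lemma 4.** *Assume $(I_k)$, with $2\le k\le N$.*

*(a) For a horizontal tensor $\psi$ on $\mathcal R$ and $1\le j\le k$, we have $\|\psi\|_j\lesssim\|\psi\|_{C^j}$ and $\|D\psi-R\nabla\psi\|_{j-1}\lesssim\delta\|\psi\|_{C^j}$.*

*(b) For a function $h(y)$ and $j\le k+1$, we have $\|h\|_j\simeq\|h\|_{H^j(\mathbb S^2)}$. The same holds with $\Sigma_0$ in place of $\Sigma$.*

*(c) $\|(U,S)\|_{k+1}\lesssim\delta$. For a function $\varphi$ on $\mathcal R$, $\ \|\varphi-\varphi(0,0,\cdot)\|_k\lesssim\delta\,\|(\partial_u\varphi,\partial_s\varphi)\|_{C^k}$.*

*Proof.* (a) The first bound is trivial for $j=0$. Assume it for $j-1$. Then (12), (21) and Lemma 1 give
$$\|D\psi-R\nabla\psi\|_{j-1}\lesssim R\|F\|_k\|\psi\|_{C^j}+\|F\|_k^2\|\psi\|_j.$$
For $j=1$ the last term is estimated using $L^4\cdot L^4\subset L^2$. Since $\|R\nabla\psi\|_{j-1}\lesssim\|\psi\|_{C^j}$ and $\|F\|_k$ is small, the last term can be absorbed. Both bounds follow.

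(b) Let $n^1,n^2,n^3$ be the Cartesian coordinate functions on $\mathbb S^2$, and let $Y_i$ be their round gradients. Then $dh=\sum_i(Y_ih)\,dn^i$. By (15),
$$Dh=(I+T)\sum_i(Y_ih)\,R\nabla n^i,\qquad Y_ih=(R^{-1}Y_i)\cdot(I+T)^{-1}Dh.$$
The horizontal tensors $R\nabla n^i$ and $R^{-1}Y_i$ are $O(1)$, and $\|T\|_k$ is small. So (a) and (21) give $\|Dh\|_j\simeq\sum_i\|Y_ih\|_j$ for $j\le k$. Induction on $j$ proves the claim. For $\Sigma_0$, take $F=0$.

(c) By (15), $DU=R\varsigma^{-1}\tilde f$ and $DS=\frac R2(\underline f+\underline\Omega\tilde f)$. With (a), this gives the first bound. For the second, write $\varphi-\varphi(0,0,\cdot)=u\varphi_1+s\varphi_2$, where
$$(\varphi_1,\varphi_2)=\int_0^1(\partial_u\varphi,\partial_s\varphi)(\sigma u,\sigma s,y)\,d\sigma,$$
and apply (a) and (21). ∎

**Proposition 5.** *Let $2\le k\le N$. If $k=N$, assume (H) on $\Sigma$. Then $(I_k)$ implies $(I_{k+1})$.*

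*Proof.* **Step 1: the source terms.** We claim that
$$R^2\big\|\big(\kappa^\Sigma-\kappa,\ \underline\kappa^\Sigma-\underline\kappa,\ R(\mu^\Sigma-\mu)\big)\big\|_k\lesssim\delta.\tag{22}$$
Write (3) as $(R^2\kappa,R^2\underline\kappa,R^3\mu)=\mathcal G+\dot{\mathcal G}$, where $\dot{\mathcal G}=(R^2\dot\kappa,R^2\dot{\underline\kappa},R^3\dot\mu)$. Since $\Phi(z)=b$, the quantity to be estimated is
$$\big(2R^2/r^\Sigma-2R,\ \underline c\cdot\mathbf J_0,\ c\cdot\mathbf J_0\big)-\big(\mathcal G-\mathcal G(0,0,\cdot)\big)-\dot{\mathcal G}.$$
The first term has norm $\lesssim\delta$ by §4.3 and A4. So does the second, by Lemma 4(c), because $\partial_u\mathcal G,\partial_s\mathcal G=O(1)$ by Lemma 1 and A4.

For $k=N$, the bound on the third term is (H) on $\Sigma$. For $k<N$ it follows from (H) on $\Sigma_0$ and Lemma 4(b),(c), since $\dot{\mathcal G}=O(\epsilon)$.

**Step 2: the estimate for $F$.** The forms $\chi,\underline\chi,\chi',\underline\chi'$ are second fundamental forms of surfaces, so they are symmetric. The traces and antisymmetric parts of (11) therefore read
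$$\operatorname{div}^\Sigma f=\lambda^{-1}\kappa^\Sigma-\kappa+\mathcal E,\qquad\operatorname{div}^\Sigma\underline f=\lambda\underline\kappa^\Sigma-\underline\kappa+\mathcal E,\qquad\operatorname{curl}^\Sigma F=\mathcal E.$$
By Lemma 4(a), $\|R\Gamma\|_k\lesssim1$, so $\|R\mathcal E\|_k\lesssim\|F\|_k(1+\|F\|_{k+1})$. Also $\|\lambda^{\pm1}-1\|_k\lesssim\delta/R$.

By (11) and (13),
$$\|R(\chi',\underline\chi')\|_{k-1}+\|R^2\rho'\|_k\lesssim1,\qquad\|R(\chi',\underline\chi')\|_k\lesssim1+\|F\|_{k+1}.$$
The Gauss equation and (21) then give $\|R^2K^\Sigma\|_{k-1}\lesssim1+\|F\|_{k+1}$. Now Lemma 3 and (22) yield
$$\|F\|_{k+1}\lesssim\delta/R+\|F\|_k\,(1+\|F\|_{k+1}).$$
The left side is finite by §4.4, and $\|F\|_k\lesssim\delta/R$ is small. Hence $\|RF\|_{k+1}\lesssim\delta$ and $\|R^2K^\Sigma\|_{k-1}\lesssim1$.

**Step 3: the estimate for $A$.** Inserting this bound in (11) and (13), and using (10) and Lemma 4(a), we get
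$$R^2\big\|(\chi'-\chi,\ \underline\chi'-\underline\chi,\ \zeta'-\zeta,\ \underline\beta'-\underline\beta,\ \underline\alpha'-\underline\alpha)\big\|_k+R^3\|\mathcal W'-\mathcal W\|_k\lesssim\delta.\tag{23}$$
By (2),
$$\mu'-\mu=-\operatorname{div}^\Sigma(\zeta'-\zeta)-(\operatorname{div}^\Sigma\zeta-\operatorname{div}\zeta)-(\rho'-\rho)+\tfrac12(\hat\chi'-\hat\chi)\cdot\hat{\underline\chi}'+\tfrac12\hat\chi\cdot(\hat{\underline\chi}'-\hat{\underline\chi}).$$
Apply Lemma 4(a) with $\psi=R^2\zeta$ to the second term, and (23) to the others. This gives $R^3\|\mu'-\mu\|_{k-1}\lesssim\delta$.

By (14) and (22), $\|R^2\Delta^\Sigma A\|_{k-1}=R^3\|\mu^\Sigma-\mu'\|_{k-1}\lesssim\delta$. Lemma 3, with $\xi=DA$ and $j=k-1$, now gives $\|A\|_{k+1}\lesssim\delta$. ∎

**End of the proof of the Theorem.** By induction $(I_N)$ holds. Together with Lemma 4(b),(c) for $k=N$, this gives (8).

Now assume (H) on $\Sigma$. Then $(I_{N+1})$ holds, which gives the first bound in (9), and (23) holds with $k=N$. Combining (14) and (23) with A1, Lemma 4(a) and $\delta\le\epsilon$, we obtain
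$$R^2\|(\hat\chi^\Sigma,\zeta^\Sigma,\underline\beta^\Sigma)\|_N+R\|(\hat{\underline\chi}^\Sigma,\underline\alpha^\Sigma)\|_N+R^3\big\|(\alpha^\Sigma,\beta^\Sigma,{}^*\!\rho^\Sigma,\rho^\Sigma+\tfrac{2m}{r^3})\big\|_N\lesssim\epsilon.$$
By (7) and Lemma 4(c), we may replace $2m/r^3$ here by $2m^\Sigma/(r^\Sigma)^3$. The entries of $\Gamma_g^\Sigma$ involving $\kappa^\Sigma,\underline\kappa^\Sigma,\mu^\Sigma$ are bounded by (6), (7) and A4. Finally, the Gauss equation with $\kappa^\Sigma=2/r^\Sigma$ reads
$$K^\Sigma-\frac1{(r^\Sigma)^2}=-\Big(\rho^\Sigma+\frac{2m^\Sigma}{(r^\Sigma)^3}\Big)-\frac{\underline C^\Sigma\cdot\mathbf J_0}{2r^\Sigma}+\tfrac12\hat\chi^\Sigma\cdot\hat{\underline\chi}^\Sigma,$$
and the right side is $\lesssim\epsilon R^{-3}$ in $\|\cdot\|_N$. This proves (9). ∎

## 6. Two variants of the hypotheses

Neither remark is used above.

**Coefficients depending on $(u,s)$.** Later formulations (see [KS3, §8.1]) let $\underline C$ and $M$ depend on $(u,s)$. They assume pointwise bounds, which give $\dot{\mathcal G}=O(\delta)$. This case reduces to ours.

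Shrink $d$ to $C_*\delta$. Integrating (3) against $\mathbf x$ over $\mathbb S^2$ shows that $R^2\underline C,R^3M=O(\epsilon)$. Now freeze $\underline C$ and $M$ at $(0,0)$. This does not change $\dot{\mathcal G}$ on $\Sigma_0$, so (6)–(8) hold. By (8), the chain rule and Lemma 4, the new $\dot{\mathcal G}$ satisfies $\|\dot{\mathcal G}\|_N\lesssim\delta$ on $\Sigma$. So (9) holds too.

**Other transition maps.** We took the two charts of [KS1] to be stereographic, as their model metric in A3 indicates. If the transition map is not assumed to be the standard one, use the effective uniformization theorem of [KS2]. It says that a metric on the sphere with area $4\pi$ and $|K-1|\le t\ll1$ equals $e^{2\phi}\gamma$ for a round metric $\gamma$, with $|\phi|\lesssim t$.

For $R^{-2}g|_{\Sigma_0}$ we have $t\lesssim\epsilon/R$, and elliptic estimates give $\|\phi\|_{C^N}\lesssim\epsilon/R$. So A3 holds in the stereographic charts of this $\gamma$.
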